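\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On the Low-Energy Spectrum of Random Hopping Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a chain with random nearest-neighbor hopping, or more generally a
disordered Su--Schrieffer--Heeger chain, away from its critical point. The
integrated density of states is known to vanish at zero energy with exponent
$2\alpha$, where $\alpha$ solves a moment equation. Here we prove that it is
asymptotic to $C\lambda^{2\alpha}$, identify $C$, and show that the smallest
eigenvalues of a long chain have Poisson statistics. This gives the limit law of
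the spectral gap of the random transverse-field Ising chain in its Griffiths phase.
The proof uses the squared norm of the inverse Hamiltonian, which resembles a sum of
likelihood ratios over all changepoints.
\end{abstract}

\section{Introduction}\label{s:intro}

A hopping chain describes a particle that moves between neighboring sites of a line,
with random amplitudes and no potential. Its spectrum is symmetric about zero, and
the eigenvalues near zero govern its behavior at low temperatures and long times.
The same matrices describe the excitations of the random transverse-field Ising
chain and the relaxation of a random walk in a random environment.

When even and odd bonds are equally strong on average, the chain is critical and
eigenvalues pile up at zero (Dyson, 1953; Kotowski and Vir\'ag, 2017). Otherwise a
typical stretch of the chain has a gap around zero. A long chain, however, contains
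rare stretches in which the weak and the strong bonds trade places, and each of
these contributes a small eigenvalue. This regime is called the Griffiths phase. The
problem is to determine how many such eigenvalues there are and how they are
distributed.

Fix $d\ge1$ and a unit vector $e\in\mathbb C^d$. Let $(M_k,b_k)$, $k\in\mathbb Z$,
be iid pairs, where $M_k$ is an invertible $d\times d$ matrix and
$b_k\in\mathbb C$. The two members of a pair may be dependent. Let $B_n$ be the
block bidiagonal matrix with $(B_n)_{kk}=M_k$ for $1\le k\le n$ and
$(B_n)_{k,k+1}=b_kee^*$ for $1\le k<n$. The Hamiltonian of a chain of $n$ cells is
\[
H_n=\begin{pmatrix}0&B_n\\ B_n^*&0\end{pmatrix}.
\]
This is the generalized Su--Schrieffer--Heeger model of De Moor, Sadel and
Schulz-Baldes (2023). For $d=1$ we write $M_k=a_k$ and take $a_k,b_k>0$. Then $H_n$
is the usual hopping matrix with successive amplitudes $a_1,b_1,a_2,b_2,\dots,a_n$.

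The positive eigenvalues $\lambda_{n,1}\le\lambda_{n,2}\le\cdots$ of $H_n$ are the
singular values of $B_n$. Let $\nu_n(\lambda)$ be the number of them below
$\lambda$. Cutting a bond changes $B_n$ by a matrix of rank one, so $\nu_n$ is
additive in $n$ up to an error of at most 1. Consequently
$N(\lambda)=\lim_n\nu_n(\lambda)/n$ exists almost surely, is nonrandom, and
satisfies
\begin{equation}\label{additive}
|\Eb\nu_n(\lambda)-nN(\lambda)|\le1\qquad\text{for all $n$ and $\lambda$}.
\end{equation}
Apart from the normalizing factor $2d$, $N(\lambda)$ is the increment of the
integrated density of states between $0$ and $\lambda$.

Put $z_k=-b_ke^*M_k^{-1}e$, which is $-b_k/a_k$ when $d=1$, and suppose that
$z_k\neq0$. We say that the chain is in the \emph{trivial phase} if
$\Eb|z_1|^{2\alpha}=1$ for some $\alpha>0$, and in the \emph{topological phase} if
$\Eb|z_1|^{-2\alpha}=1$ for some $\alpha>0$.

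For $d=1$ and bounded disorder, Dorsch and Schulz-Baldes (2020) proved that
$N(\lambda)=O(\lambda^{2\alpha-\eta})$ for every $\eta>0$. De Moor, Sadel and
Schulz-Baldes (2023) treated general $d$ and showed that $2\alpha$ is the correct
exponent. More is expected in the physics literature. Igl\'oi and Rieger (1998)
identified $1/(2\alpha)$ as the dynamical exponent of the random Ising chain, and
Juh\'asz, Lin and Igl\'oi (2006) predicted, by renormalization and simulation, that
its rescaled inverse gap has a Fr\'echet limit law. To our knowledge, neither this
law nor the convergence of $\lambda^{-2\alpha}N(\lambda)$ has been proved for
general disorder.

Here we prove both statements, for every $\alpha>0$ and every $d$. Under a moment
condition, and provided that $\log|z_1|$ is nonarithmetic, we show that
\[
N(\lambda)\sim C\lambda^{2\alpha}\qquad\text{as }\lambda\downarrow0,
\]
with $C$ given by \eqref{C} below. We also show that the points
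$Cn\lambda_{n,j}^{2\alpha}$ converge to a Poisson process of unit rate, once a
single edge state has been discarded in the topological phase. The disorder need not
be bounded or have a density.

One step of the method draws on changepoint detection. Pollak and Tartakovsky (2009) add up
the expected detection delay over all changepoints, with equal weights. The sum is
governed by the Shiryaev--Roberts statistic, and dividing it by the mean length of a
run gives the steady-state delay of a procedure that is re-run many times. We use
a similar sum. In Section~\ref{s:sum} we show that the sum over changepoints is
essentially the squared norm of $B_n^{-1}$ on a short chain, and we find its tail.
In Section~\ref{s:reruns} we cut a long chain into many short runs and obtain the
main result, Theorem~\ref{Th2}.

Related results for random walks in random environments and for a Brownian model
are discussed in Remarks~\ref{Rem1} and~\ref{Rem3}.

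\section{Summing over all changepoints}\label{s:sum}

Let $u_k=-b_kM_k^{-1}e$ and $w_k=(M_k^{-1})^*e$. By back substitution, $B_n^{-1}$
is block upper triangular, with
\begin{equation}\label{inverse}
(B_n^{-1})_{ii}=M_i^{-1},\qquad
(B_n^{-1})_{ij}=u_iz_{i+1}\cdots z_{j-1}w_j^*\quad(i<j).
\end{equation}
In order to treat the two phases together, define in each cell
\[
(\hat u,\hat z,\hat w,D)=
\begin{cases}
(u,\ z,\ w,\ M^{-1})&\text{in the trivial phase},\\[2pt]
\big(-w/\bar z,\ 1/\bar z,\ u/z,\ (M^{-1}-uw^*/z)^*\big)&\text{in the topological phase}.
\end{cases}
\]
Let $A_n$ be the strictly upper triangular block matrix with entries
$\hat u_i\hat z_{i+1}\cdots\hat z_{j-1}\hat w_j^*$ for $1\le i<j\le n$, and let
$K_n=A_n+\mathrm{diag}(D_1,\dots,D_n)$. Comparing entries with \eqref{inverse} gives
\begin{equation}\label{BK}
B_n^{-1}=K_n\quad\text{(trivial phase)},\qquad
B_n^{-1}=\phi\chi^*+K_n^*\quad\text{(topological phase)},
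\end{equation}
where $\phi,\chi\in\mathbb C^{nd}$ have blocks $\phi_i=u_i/(z_1\cdots z_i)$ and
$\chi_j^*=z_1\cdots z_{j-1}w_j^*$.

Put $Z_k=|\hat z_k|^2$, $U_k=\|\hat u_k\|^2$ and $W_k=\|\hat w_k\|^2$. These are
positive, and we drop the index for a generic cell. Our standing assumption is
\begin{equation}\tag{A}\label{A}
\begin{gathered}
\Eb Z^\alpha=1,\qquad
\Eb\big(Z^\gamma+U^\gamma+W^\gamma+\|D\|^{2\gamma}\big)<\infty
\ \text{ for some }\gamma>\alpha,\\
\log Z\text{ is not concentrated on $h\mathbb Z$ for any $h>0$}.
\end{gathered}
\end{equation}
For $d=1$, the triple $(Z,U,W)$ is $(b^2/a^2,\,b^2/a^2,\,a^{-2})$ in the trivial
phase and $(a^2/b^2,\,b^{-2},\,1)$ in the topological phase, and $D$ is $1/a$ and
$0$, respectively. By convexity, \eqref{A} implies that $\Eb Z^p<1$ for
$0<p<\alpha$ and that
\[
I=\Eb(Z^\alpha\log Z)\in(0,\infty).
\]

Consider the stationary sequences
\[
R_n=\sum_{k\le n}U_kZ_{k+1}\cdots Z_n=U_n+Z_nR_{n-1},\qquad
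Y_n=\sum_{j\ge n}Z_n\cdots Z_{j-1}W_j=W_n+Z_nY_{n+1}.
\]
We use the theorem of Kesten (1973) in the form given by Goldie (1991,
Theorem~4.1). Under \eqref{A}, it states that
\begin{equation}\label{KG}
\Pb(R_0>x)\sim c_Rx^{-\alpha},\qquad \Pb(Y_0>x)\sim c_Yx^{-\alpha}
\qquad\text{as }x\to\infty,
\end{equation}
with the finite positive constants
\[
c_R=\frac{\Eb[R_0^\alpha-(Z_0R_{-1})^\alpha]}{\alpha I},\qquad
c_Y=\frac{\Eb[Y_0^\alpha-(Z_0Y_1)^\alpha]}{\alpha I}.
\]
The constant in all our results is
\begin{equation}\label{C}
C=\alpha I\,c_Rc_Y .
\end{equation}

The object of this section is the squared Hilbert--Schmidt norm of $A_n$,
\[
X_n=\sum_{1\le k<j\le n}U_kZ_{k+1}\cdots Z_{j-1}W_j=\sum_{j=1}^nr_{j-1}W_j,
\]
where $r_0=0$ and $r_n=U_n+Z_nr_{n-1}\le R_n$. Before stating its tail, we explain
the link with changepoints and the reason for the form of \eqref{C}.

Take $d=1$ and $\alpha=1$ in the trivial phase. Then $Z_k$ is a likelihood ratio,
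and $r_n=Z_n(1+r_{n-1})$ is the Shiryaev--Roberts statistic. If $\Eb_k$ denotes
expectation when the change occurs at $k$, then every stopping time $T$ satisfies
\[
\sum_{k\ge1}\Eb_k(T-k)^+=\Eb\sum_{n<T}r_n .
\]
The left side is the integral delay of Pollak and Tartakovsky (2009). The variable
$X_n$ is the sum on the right, with a fixed horizon and with weights $W_j$.

In general, the changepoint $k$ contributes $U_kY_{k+1}$ over an infinite horizon.
Let $S_n=\sum_{k=1}^nU_kY_{k+1}$. Separating the terms with $j\le n$ from those
with $j>n$, we get
\begin{equation}\label{flat}
S_n=X_n+r_nY_{n+1},\qquad S_{n-1}=X_n+(r_n-U_n)Y_{n+1},
\end{equation}
and $Y_{n+1}$ is independent of $(X_n,r_n,U_n)$. So adding one changepoint raises
the coefficient of a heavy-tailed variable from $r_n-U_n$ to $r_n$. By \eqref{KG},
this should raise the probability of exceeding a high level $t$ by about
$c_Yt^{-\alpha}\Eb[r_n^\alpha-(r_n-U_n)^\alpha]$. In the steady state, that is
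$Ct^{-\alpha}$ per changepoint. We now make this precise.

\begin{theorem}\label{Th1}
Assume \eqref{A} and let $\ell=\lceil(\log t)^2\rceil$. For every $x>0$,
\[
\Pb(X_\ell>xt)\sim C\ell\,(xt)^{-\alpha}\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{proof}
Throughout the paper, $c$ denotes a positive constant that may change from line to
line. We begin with three estimates. By \eqref{KG}, both $\Pb(R_0>y)$ and
$\Pb(Y_0>y)$ are at most $cy^{-\alpha}$ for all $y>0$. Since $R_0$ and $Y_1$ are
independent, it follows that
\begin{equation}\label{RY}
\Pb(R_0Y_1>y)\le\Eb\min\{1,c(R_0/y)^\alpha\}=O(y^{-\alpha}\log y).
\end{equation}
For nonnegative variables $\xi_i$ and $p>0$, bounding a sum by its largest term gives
\begin{equation}\label{crude}
\Eb(\xi_1+\dots+\xi_m)^p\le m^{p+1}\max_i\Eb\xi_i^p .
\end{equation}
In particular,
\begin{equation}\label{Xmom}
\Eb X_\ell^p\le c\,\ell^{2p+2}\qquad\text{for }0<p<\alpha .
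\end{equation}

Fix $0<x_1<x_2$ and a nondecreasing $C^1$ function $f$ that equals 0 on $[0,x_1]$
and 1 on $[x_2,\infty)$. Let $J=\int_0^\infty f'(y)y^{-\alpha}dy$ and
\[
F_k=f(S_k/t)-f(S_{k-1}/t)\ge0 .
\]
We claim that $t^\alpha\Eb F_k$ is bounded uniformly in $k\le\ell$ for large $t$,
and that
\begin{equation}\label{claim}
t^\alpha\Eb F_k\to CJ\qquad\text{as $t\to\infty$ and $k\to\infty$ with $k\le\ell$}.
\end{equation}
We treat the event $G=\{X_k\le x_1t/2\}$ and its complement separately.

For $\xi\ge0$ and $s>0$, put $\psi(\xi,s)=s^\alpha\Eb[(Y_0/s)f'(\xi+Y_0/s)]$. By
\eqref{flat},
\[
F_k=\int_{r_k-U_k}^{r_k}\frac{Y_{k+1}}t\,f'\Big(\frac{X_k+vY_{k+1}}t\Big)\,dv .
\]
Integrating out $Y_{k+1}$, we obtain
\begin{equation}\label{onG}
t^\alpha\Eb(F_k;G)=\Eb\Big[\one_G\int_{r_k-U_k}^{r_k}v^{\alpha-1}\psi(X_k/t,\,t/v)\,dv\Big].
\end{equation}
If $\xi\le x_1/2$, only the values $Y_0/s\in[x_1/2,x_2]$ contribute to $\psi$.
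Hence $\psi$ is bounded on $[0,x_1/2]\times(0,\infty)$. By \eqref{KG} and the
uniform continuity of $f'$,
\[
\psi(\xi,s)\to\int_0^\infty yf'(y)\,\alpha c_Yy^{-\alpha-1}dy=\alpha c_YJ
\qquad\text{as }\xi\to0,\ s\to\infty .
\]
The integral of $\alpha v^{\alpha-1}$ over the range in \eqref{onG} is
$\Delta_k=r_k^\alpha-(r_k-U_k)^\alpha$. Using subadditivity for $\alpha\le1$ and
convexity for $\alpha\ge1$, we have
\[
\Delta_k\le U_k^\alpha+\big[R_k^\alpha-(Z_kR_{k-1})^\alpha\big].
\]
The right side is integrable and its law does not depend on $k$, so the $\Delta_k$
are uniformly integrable. In particular, \eqref{onG} is bounded. Also,
$(U_k,Z_k,r_{k-1})$ converges in distribution to $(U_0,Z_0,R_{-1})$, so that
$\Eb\Delta_k\to\alpha Ic_R$. Finally, $X_k/t\le X_\ell/t\to0$ in probability by
\eqref{Xmom}, and $t/v\ge t/R_k\to\infty$ in probability. Therefore \eqref{onG}
tends to $c_YJ\cdot\alpha Ic_R=CJ$.

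For the complement, note that $F_k\le c\min\{1,U_kY_{k+1}/t\}$, and that on $G^c$
either $X_{k-1}>x_1t/4$ or $r_{k-1}W_k>x_1t/4$. The pair $(X_{k-1},r_{k-1})$ is
independent of $(U_k,W_k,Y_{k+1})$. Let $q=\min\{1,\alpha/2\}$ and $p=\alpha-q/2$.
By \eqref{Xmom}, the first alternative contributes to $\Eb(F_k;G^c)$ at most
\[
c\,\Pb(X_\ell>x_1t/4)\,\Eb(U_0Y_1/t)^q\le c\,\ell^{2p+2}t^{-p-q}=o(t^{-\alpha}).
\]
By the tail bound for $R_{k-1}\ge r_{k-1}$ and dominated convergence, the second
contributes at most
\[
c\,t^{-\alpha}\,\Eb\big[W_0^\alpha\min\{1,U_0Y_1/t\}\big]=o(t^{-\alpha}).
\]
Both bounds are uniform in $k\le\ell$, and the claim follows.

Summing \eqref{claim} over the changepoints $k=1,\dots,\ell$ gives
$\Eb f(S_\ell/t)\sim CJ\ell t^{-\alpha}$. Approximating $\one_{(x,\infty)}$ by such
functions $f$ from above and from below, we get
$\Pb(S_\ell>xt)\sim C\ell(xt)^{-\alpha}$ for every $x>0$. By \eqref{flat},
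$0\le S_\ell-X_\ell\le R_\ell Y_{\ell+1}$. By \eqref{RY}, this difference exceeds
$\eta t$ with probability $O(t^{-\alpha}\log t)=o(\ell t^{-\alpha})$, for every
$\eta>0$. The theorem follows.
\end{proof}

The sum of the squared singular values of $A_\ell$ is $X_\ell$. We next show that a
large value of this sum is due to a single singular value.

\begin{corollary}\label{Cor1}
In the setting of Theorem~\ref{Th1}, let $s_1\ge s_2\ge\cdots$ be the singular
values of $A_\ell$. For every $x>0$,
\[
\Pb(s_1^2>xt)\sim C\ell\,(xt)^{-\alpha},\qquad \Pb(s_2^2>xt)=o(t^{-\alpha}).
\]
\end{corollary}

\begin{proof}
Factoring out the unit vectors in the directions of $\hat u_i$ and $\hat w_j$, we
see that $A_\ell$ has the same nonzero singular values as the $\ell\times\ell$
matrix
\[
g_{ij}=U_i^{1/2}\hat z_{i+1}\cdots\hat z_{j-1}W_j^{1/2}\,\one_{\{i<j\}} .
\]
Let $Q=\sum_{i<j}s_i^2s_j^2$. By the Cauchy--Binet formula, $Q$ is the sum of the
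squared moduli of the $2\times2$ minors of $g$. Consider the minor with rows $i<i'$
and columns $j<j'$. If $i'<j$, it vanishes because of the product form of $g$.
Otherwise $g_{i'j}=0$, and the minor equals $g_{ij}g_{i'j'}$. This is nonzero only
when $i<j\le i'<j'$. In that case $|g_{ij}g_{i'j'}|^2$ is a product of factors from
distinct cells, except that $W_j$ and $U_{i'}$ share a cell when $j=i'$.

Choose $p$ with $\alpha/2<p<\min\{\alpha,\gamma/2\}$. Then $\Eb Z^p<1$, and
$\Eb(UW)^p<\infty$ by the Cauchy--Schwarz inequality. So the $p$th moments of the
squared minors are bounded, and \eqref{crude} gives $\Eb Q^p\le c\,\ell^{4p+4}$.
Moreover,
\[
(X_\ell-s_1^2)^2\le X_\ell^2-s_1^2X_\ell\le X_\ell^2-\sum_is_i^4=2Q .
\]
Hence, for every $\eta>0$,
\[
\Pb(X_\ell-s_1^2>\eta t)\le c\,\ell^{4p+4}t^{-2p}=o(t^{-\alpha}).
\]
This proves the second assertion, since $s_2^2\le X_\ell-s_1^2$. Together with
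Theorem~\ref{Th1}, it also proves the first.
\end{proof}

\begin{remark}\label{Rem1}
For constant $W$, Theorem~\ref{Th1} is essentially a case of the large deviation
theorem of Buraczewski et al.\ (2013). Telescoping sums are used for such
estimates by Mikosch and Wintenberger (2013). Similar sums describe the time that a
random walk in a random environment spends in a trap (Kesten, Kozlov and Spitzer,
1975). Poisson limits for these trapping times were obtained by Dolgopyat and
Goldsheid (2012) and by Enriquez et al.\ (2013), and the square of Kesten's constant
appears in the latter work. These results concern sums and hitting times. The
passage to eigenvalues is made by Corollary~\ref{Cor1} and the next section.
\end{remark}

\section{Counting eigenvalues over many re-runs}\label{s:reruns}

Imagine a detection procedure that inspects $\ell$ cells, raises an alarm if
$X_\ell>t$, and then starts afresh on the next $\ell$ cells. Its long-run rate of
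false alarms is the probability of an alarm in one run divided by the length of the
run. By Theorem~\ref{Th1}, this rate is asymptotic to $Ct^{-\alpha}$. By
Corollary~\ref{Cor1}, an alarm corresponds to one singular value of $K_n$ above
$\sqrt t$, that is, to one eigenvalue of $H_n$ below $\lambda=t^{-1/2}$. This
suggests that $N(\lambda)\sim C\lambda^{2\alpha}$, and the independence of the runs
suggests Poisson statistics. What remains to be shown is that the entries of $K_n$
linking different runs do not matter.

Let $\tau_1<\tau_2<\cdots$ be the points of a Poisson process of unit rate on
$(0,\infty)$. Convergence of sequences below is in the sense of finite-dimensional
distributions.

\begin{theorem}\label{Th2}
Assume \eqref{A}, and let $C$ be given by \eqref{C}.

(i) In either phase, $N(\lambda)\sim C\lambda^{2\alpha}$ as $\lambda\downarrow0$.

(ii) In the trivial phase, $(Cn\lambda_{n,j}^{2\alpha})_{j\ge1}$ converges to
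$(\tau_j)_{j\ge1}$ as $n\to\infty$.

(iii) In the topological phase, $\Pb(\lambda_{n,1}\le e^{-cn})\to1$ for some $c>0$,
and $(Cn\lambda_{n,j+1}^{2\alpha})_{j\ge1}$ converges to $(\tau_j)_{j\ge1}$ as
$n\to\infty$.
\end{theorem}

\begin{proof}
Write $\#(s,L)$ for the number of singular values of a matrix $L$ that exceed $s$.
We use the standard inequalities
\begin{equation}\label{fan}
\#(s+s',L+L')\le\#(s,L)+\#(s',L'),\qquad
|\#(s,L+L')-\#(s,L)|\le\operatorname{rank}L',
\end{equation}
and the fact that adding $L'$ moves each ordered singular value by at most $\|L'\|$.

Let $t$ and $n$ tend to infinity in such a way that $nt^{-\alpha}\to y\in(0,\infty)$,
and let $\ell=\lceil(\log t)^2\rceil$. Divide $\{1,\dots,n\}$ into
$m=\lfloor n/\ell\rfloor$ consecutive complete runs of length $\ell$ and a last,
incomplete run. The diagonal blocks of $A_n$ on the complete runs are independent
copies of $A_\ell$. Replace each of them by a best approximation of rank one,
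replace all other entries of $A_n$ by zero, and call the result $\Theta$. The
nonzero singular values of $\Theta$ are iid variables $\sigma_1,\dots,\sigma_m$, and
Corollary~\ref{Cor1} gives
\begin{equation}\label{sigma}
m\,\Pb(\sigma_1^2>xt)\to Cyx^{-\alpha}\qquad\text{for every }x>0 .
\end{equation}
All three parts of the theorem rest on the estimate
\begin{equation}\label{key}
\Eb\,\#(\eta\sqrt t,\,K_n-\Theta)\to0\qquad\text{for every }\eta>0 .
\end{equation}
We split $K_n-\Theta$ into four matrices. By \eqref{fan}, it suffices to prove
\eqref{key} for each of them.

(a) \emph{The matrix $\mathrm{diag}(D_1,\dots,D_n)$.} Its expected count is at most
$nd\,\Pb(\|D\|^2>\eta^2t)=O(nt^{-\gamma})$, which tends to zero.

(b) \emph{The entries of $A_n-\Theta$ within runs.} This matrix is block diagonal.
A complete run contributes the singular values $s_2,s_3,\dots$ of a copy of
$A_\ell$, and at most $\ell$ of them are nonzero. Hence the expected count is at most
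\[
m\ell\,\Pb(s_2^2>\eta^2t)+\ell\,\Pb(X_\ell>\eta^2t),
\]
where the last term accounts for the incomplete run. This tends to zero by
Corollary~\ref{Cor1} and Theorem~\ref{Th1}.

(c) \emph{The entries linking adjacent runs.} Suppose that one run ends at $k$ and
the next begins at $k+1$. The entries that link them factor as
\[
(\hat u_i\hat z_{i+1}\cdots\hat z_k)(\hat z_{k+1}\cdots\hat z_{j-1}\hat w_j^*).
\]
They form a block of rank one, whose squared norm is at most $R_kY_{k+1}$. Different
blocks of this kind share no rows and no columns, so their singular values are
simply pooled. By \eqref{RY}, the expected count is at most
$m\,\Pb(R_0Y_1>\eta^2t)=O(\ell^{-1}\log t)$, which tends to zero.

(d) \emph{The remaining entries.} These have $j-i>\ell$. Fix $p\in(0,\alpha)$ and
let $\rho=\Eb Z^p<1$. The squared norm of each entry has $p$th moment at most
$c\rho^\ell$. By \eqref{crude}, the squared Hilbert--Schmidt norm of the whole
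matrix has $p$th moment at most $cn^{2p+2}\rho^\ell$. Its rank is at most $nd$, so
the expected count is at most $cn^{2p+3}\rho^\ell t^{-p}$. This tends to zero,
because $\rho^\ell$ decays faster than any power of $t$.

This proves \eqref{key}. In particular, $\|K_n-\Theta\|/\sqrt t\to0$ in probability.

\medskip
Proof of (i). Let $t=\lambda^{-2}$ and $n=\lfloor yt^\alpha\rfloor$. For
$0<\eta<1$, the first inequality in \eqref{fan} gives
\[
\#((1+\eta)\sqrt t,\Theta)-\#(\eta\sqrt t,K_n-\Theta)\le\#(\sqrt t,K_n)
\le\#((1-\eta)\sqrt t,\Theta)+\#(\eta\sqrt t,K_n-\Theta).
\]
Taking expectations, using \eqref{sigma} and \eqref{key}, and then letting
$\eta\to0$, we obtain $\Eb\,\#(\sqrt t,K_n)\to Cy$. Now
$\nu_n(\lambda)=\#(\sqrt t,B_n^{-1})$. By \eqref{BK} and \eqref{fan}, this differs
from $\#(\sqrt t,K_n)$ by at most 1. In view of \eqref{additive},
\[
\limsup_{\lambda\downarrow0}\big|\lambda^{-2\alpha}N(\lambda)-C\big|\le2/y .
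\]
Since $y$ is arbitrarily large, (i) follows.

\medskip
Proof of (ii). Let $t=(Cn)^{1/\alpha}$, so that $y=1/C$. The variables
$t^\alpha\sigma_i^{-2\alpha}$ are iid, and \eqref{sigma} says that
$m\,\Pb(t^\alpha\sigma_1^{-2\alpha}<x)\to x$ for every $x>0$. By the Poisson limit
theorem, their order statistics converge to $(\tau_j)$. Let $s_j(L)$ denote the
$j$th largest singular value of $L$. Since $\|K_n-\Theta\|/\sqrt t\to0$ in
probability, we have in either phase
\begin{equation}\label{Kpoisson}
\big(s_j(K_n)/\sqrt t\,\big)_{j\ge1}\ \text{ converges to }\
\big(\tau_j^{-1/(2\alpha)}\big)_{j\ge1}.
\end{equation}
In the trivial phase $\lambda_{n,j}=1/s_j(K_n)$, and (ii) follows.

\medskip
Proof of (iii). Keep $t=(Cn)^{1/\alpha}$. The vectors in \eqref{BK} satisfy
\begin{equation}\label{edge}
\|\phi_i\|^2=Z_1\cdots Z_{i-1}W_i,\qquad
\|\chi_j\|^2=\frac{U_jZ_{j+1}\cdots Z_n}{Z_1\cdots Z_n}.
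\end{equation}
Thus $\|\phi\|^2\|\chi\|^2\ge W_1U_n/(Z_1\cdots Z_n)$. Since $\Eb Z^p<1$ for
$0<p<\alpha$, Markov's inequality shows that
\begin{equation}\label{huge}
\Pb\big(\|\phi\|\,\|\chi\|\ge e^{cn}\big)\to1\qquad\text{for some }c>0 .
\end{equation}

Let $\phi^\circ=\phi/\|\phi\|$ and $\chi^\circ=\chi/\|\chi\|$, and fix an integer
$h\ge1$. By \eqref{edge}, the part of $\phi^\circ$ outside the first $h$ cells has
norm at most
\[
\varepsilon_h=\Big(W_1^{-1}\sum_{i>h}Z_1\cdots Z_{i-1}W_i\Big)^{1/2}.
\]
This bound does not depend on $n$, and it tends to zero almost surely as
$h\to\infty$. Since $K_n$ is block upper triangular,
\[
\|K_n\phi^\circ\|\le\|K_h\|+\varepsilon_h\|K_n\| .
\]
By \eqref{Kpoisson}, $\|K_n\|/\sqrt t$ is tight. Letting first $n\to\infty$ and then
$h\to\infty$, we find that $\|K_n\phi^\circ\|/\sqrt t\to0$ in probability.

The same argument applies at the other end of the chain. The part of $\chi^\circ$
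outside the last $h$ cells has squared norm at most
$U_n^{-1}\sum_{j\le n-h}U_jZ_{j+1}\cdots Z_n$. The law of this bound does not depend
on $n$, and it tends to zero in probability as $h\to\infty$. The matrix $K_n^*$ is
block lower triangular, and its restriction to the last $h$ cells is distributed as
$K_h^*$. Therefore $\|K_n^*\chi^\circ\|/\sqrt t\to0$ in probability.

Let $P$ and $P'$ be the orthogonal projections onto $\phi^\perp$ and $\chi^\perp$.
Then
\[
\|K_n^*-PK_n^*P'\|\le\|K_n\phi^\circ\|+\|K_n^*\chi^\circ\|=o_{\Pb}(\sqrt t).
\]
By \eqref{BK}, $B_n^{-1}$ is within $o_{\Pb}(\sqrt t)$ of $\phi\chi^*+PK_n^*P'$. The
nonzero singular values of the latter matrix are $\|\phi\|\,\|\chi\|$ together with
those of $PK_n^*P'$. By \eqref{huge}, the first of these is the largest with
probability tending to one. Consequently
\[
\lambda_{n,1}^{-1}=\|\phi\|\,\|\chi\|+o_{\Pb}(\sqrt t),\qquad
\lambda_{n,j+1}^{-1}=s_j(K_n)+o_{\Pb}(\sqrt t)\quad(j\ge1).
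\]
Now (iii) follows from \eqref{huge} and \eqref{Kpoisson}.
\end{proof}

Our first application is to the random transverse-field Ising chain
\[
-\sum_{k=1}^{n-1}b_k\,\sigma_k^z\sigma_{k+1}^z-\sum_{k=1}^na_k\,\sigma_k^x ,
\]
where $\sigma^x_k$ and $\sigma^z_k$ are Pauli matrices. Denote its energy levels by
$\mathcal E_0\le\mathcal E_1\le\cdots$.

\begin{corollary}\label{Cor2}
Assume \eqref{A} with $d=1$. If $\Eb(b/a)^{2\alpha}=1$, then for every $x>0$
\[
\Pb\big(n^{1/(2\alpha)}(\mathcal E_1-\mathcal E_0)>x\big)\to\exp\{-C(x/2)^{2\alpha}\}.
\]
If $\Eb(a/b)^{2\alpha}=1$, then $\mathcal E_1-\mathcal E_0$ is exponentially small
with probability tending to one, and the same limit holds for
$\mathcal E_2-\mathcal E_0$.
\end{corollary}

\begin{proof}
By the Jordan--Wigner transformation (Lieb, Schultz and Mattis, 1961; Pfeuty, 1970),
the levels are $\mathcal E_0+2\sum_{j\in\mathcal S}\lambda_{n,j}$, where
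$\mathcal S$ ranges over the subsets of $\{1,\dots,n\}$. Hence
$\mathcal E_j-\mathcal E_0=2\lambda_{n,j}$ for $j=1,2$, and Theorem~\ref{Th2}
applies.
\end{proof}

For the second application, consider the continuous-time random walk on $\mathbb Z$
that jumps from $k$ to $k+1$ at rate $b_k^2$ and from $k$ to $k-1$ at rate $a_k^2$.
Let $p_T(0,0)$ be its return probability at time $T$, given the environment.

\begin{corollary}\label{Cor3}
Assume \eqref{A} with $d=1$, and let $a$ and $b$ be bounded. Then
\[
\Eb\,p_T(0,0)\sim C\,\Gamma(1+\alpha)\,T^{-\alpha}\qquad\text{as }T\to\infty .
\]
\end{corollary}

\begin{proof}
Conjugation by a diagonal matrix turns the generator into $-\mathcal J$, where
$\mathcal J$ is the bounded Jacobi matrix with diagonal entries $a_k^2+b_k^2$ and
off-diagonal entries $b_ka_{k+1}$. Thus $p_T(0,0)=(e^{-T\mathcal J})_{00}$. The
matrix $B_nB_n^*$ agrees with the restriction of $\mathcal J$ to $\{1,\dots,n\}$,
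except in its last diagonal entry. It follows that
$n^{-1}\Eb\operatorname{tr}f(B_nB_n^*)\to\Eb f(\mathcal J)_{00}$ for polynomials
$f$, and hence for continuous $f$. Therefore
\[
\Eb\,p_T(0,0)=\int_0^\infty2T\lambda\,e^{-T\lambda^2}N(\lambda)\,d\lambda .
\]
The result follows from Theorem~\ref{Th2}(i) by dominated convergence.
\end{proof}

\begin{remark}\label{Rem2}
The constant $C$ is often elementary. If $\alpha=1$, then $C=\Eb U\,\Eb W/I$. As
another example, let $g_\theta$ denote a gamma variable with shape $\theta$ and unit
scale, and let $a^2$ and $b^2$ be independent copies of $g_{\theta+\alpha}$ and
$g_\theta$. The fixed-point equations are solved by $R_0\stackrel d=g_\theta/g_\alpha$,
with independent numerator and denominator, and by $Y_0\stackrel d=1/g_\alpha$ (see
Chamayou and Letac, 1991, for such identities). Reading off the tails gives
\[
C=\frac{\alpha\,\Gamma(\theta+\alpha)}{\Gamma(\theta)\,\Gamma(1+\alpha)^2}
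\left[\frac{\Gamma'(\theta+\alpha)}{\Gamma(\theta+\alpha)}-\frac{\Gamma'(\theta)}{\Gamma(\theta)}\right].
\]
\end{remark}

\begin{remark}\label{Rem3}
For the continuum model with a Brownian potential, the density of states can be
computed exactly (Bouchaud et al., 1990), and Texier (2000) studied its individual
levels. The exponent $2\alpha$ also appears in the Lyapunov exponent of a related
product of positive matrices; see Derrida and Hilhorst (1983), Genovese, Giacomin
and Greenblatt (2017) and Havret (2019). The principle that the top of the spectrum
of a heavy-tailed matrix comes from a few isolated large entries is due to Soshnikov
(2004). Here the large entries of $K_n$ come in dependent clusters, and each cluster
acts as one block of rank one.
\end{remark}

\begin{remark}\label{Rem4}
Theorem~\ref{Th2} gives no rate of convergence, and it does not cover arithmetic
$\log Z$, for which one expects $C$ to be replaced by a periodic function of
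$\log\lambda$. On the other hand, \eqref{A} holds for the uniform distributions that
are commonly used in simulations of the Ising chain. If $b$ is uniform on $(0,1)$
and $a$ is independent of $b$ and uniform on $(0,h)$ with $h>1$, then $\alpha$ is
the root in $(0,1/2)$ of $h^{2\alpha}(1-4\alpha^2)=1$. Corollary~\ref{Cor2} then
specifies both the shape and the scale of the limiting gap distribution, with no
fitted parameter.
\end{remark}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bouchaud, J.-P., Comtet, A., Georges, A. and Le Doussal, P. (1990). Classical
diffusion of a particle in a one-dimensional random force field. \emph{Ann. Physics}
\textbf{201} 285--341.
\item Buraczewski, D., Damek, E., Mikosch, T. and Zienkiewicz, J. (2013). Large
deviations for solutions to stochastic recurrence equations under Kesten's
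condition. \emph{Ann. Probab.} \textbf{41} 2755--2790.
\item Chamayou, J.-F. and Letac, G. (1991). Explicit stationary distributions for
compositions of random functions and products of random matrices. \emph{J. Theoret.
Probab.} \textbf{4} 3--36.
\item De Moor, J., Sadel, C. and Schulz-Baldes, H. (2023). Footprint of a
topological phase transition on the density of states. \emph{Lett. Math. Phys.}
\textbf{113}. arXiv:2303.09816.
\item Derrida, B. and Hilhorst, H. J. (1983). Singular behaviour of certain infinite
products of random $2\times2$ matrices. \emph{J. Phys. A} \textbf{16} 2641--2654.
\item Dolgopyat, D. and Goldsheid, I. (2012). Quenched limit theorems for nearest
neighbour random walks in 1D random environment. \emph{Comm. Math. Phys.}
\textbf{315} 241--277.
\item Dorsch, F. and Schulz-Baldes, H. (2020). Pseudo-gaps for random hopping
models. \emph{J. Phys. A} \textbf{53}. arXiv:1907.11492.
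\item Dyson, F. J. (1953). The dynamics of a disordered linear chain. \emph{Phys.
Rev.} \textbf{92} 1331--1338.
\item Enriquez, N., Sabot, C., Tournier, L. and Zindy, O. (2013). Quenched limits
for the fluctuations of transient random walks in random environment on $\mathbb Z$.
\emph{Ann. Appl. Probab.} \textbf{23} 1148--1187.
\item Genovese, G., Giacomin, G. and Greenblatt, R. L. (2017). Singular behavior of
the leading Lyapunov exponent of a product of random $2\times2$ matrices.
\emph{Comm. Math. Phys.} \textbf{351} 923--958.
\item Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random
equations. \emph{Ann. Appl. Probab.} \textbf{1} 126--166.
\item Havret, B. (2019). Regular expansion for the characteristic exponent of a
product of $2\times2$ random matrices. \emph{Math. Phys. Anal. Geom.} \textbf{22}.
arXiv:1804.06166.
\item Igl\'oi, F. and Rieger, H. (1998). Anomalous diffusion in disordered media and
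random quantum spin chains. \emph{Phys. Rev. E} \textbf{58} 4238--4241.
\item Juh\'asz, R., Lin, Y.-C. and Igl\'oi, F. (2006). Strong Griffiths
singularities in random systems and their relation to extreme value statistics.
\emph{Phys. Rev. B} \textbf{73} 224206.
\item Kesten, H. (1973). Random difference equations and renewal theory for products
of random matrices. \emph{Acta Math.} \textbf{131} 207--248.
\item Kesten, H., Kozlov, M. V. and Spitzer, F. (1975). A limit law for random walk
in a random environment. \emph{Compositio Math.} \textbf{30} 145--168.
\item Kotowski, M. and Vir\'ag, B. (2017). Dyson's spike for random Schroedinger
operators and Novikov--Shubin invariants of groups. \emph{Comm. Math. Phys.}
\textbf{352} 905--933.
\item Lieb, E., Schultz, T. and Mattis, D. (1961). Two soluble models of an
antiferromagnetic chain. \emph{Ann. Physics} \textbf{16} 407--466.
\item Mikosch, T. and Wintenberger, O. (2013). Precise large deviations for
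dependent regularly varying sequences. \emph{Probab. Theory Related Fields}
\textbf{156} 851--887.
\item Pfeuty, P. (1970). The one-dimensional Ising model with a transverse field.
\emph{Ann. Physics} \textbf{57} 79--90.
\item Pollak, M. and Tartakovsky, A. G. (2009). Optimality properties of the
Shiryaev--Roberts procedure. \emph{Statist. Sinica} \textbf{19} 1729--1739.
arXiv:0710.5935.
\item Soshnikov, A. (2004). Poisson statistics for the largest eigenvalues of Wigner
random matrices with heavy tails. \emph{Electron. Commun. Probab.} \textbf{9} 82--91.
\item Texier, C. (2000). Individual energy level distributions for one-dimensional
diagonal and off-diagonal disorder. \emph{J. Phys. A} \textbf{33} 6095--6128.
\end{list}

\end{document}
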